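\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Exact entanglement scaling after the critical quench of $O(N)$ bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest entanglement eigenvalues after a critical quench of the $O(N)$ model are believed to scale with the initial slip exponent. The evidence consists of scaling arguments and numerical fits. We derive this law from the self-consistent $N=\infty$ dynamics on the cubic lattice, in an explicit range of couplings and with no scaling ansatz. The key step is a closed formula for the Weyl function of the time-dependent mass. We obtain the amplitude of the scaling law in closed form, and identify the scaling functions as the eigenvalues of a parameter-free Bessel operator. They decay as $n^{-1/6}$ at criticality. For coarsening quenches they equal those of a free boson and decay as $n^{-1/3}$. We also derive the quasi-particle formula for the entropy, with exact weights, and the closing of the entanglement gap in a slab.
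\end{abstract}

\maketitle

\section{Introduction}

A quantum quench drives an isolated system out of equilibrium by a sudden change of its Hamiltonian. Much of what is known about the resulting entanglement concerns the entropy. In integrable systems its growth is described by pairs of ballistic quasi-particles~\cite{CC05,AC17}. This picture has been derived for the XY chain~\cite{FC08}, and has been tested for free bosons and fermions in higher dimensions~\cite{Cotler,Yamashika,Gibbins}.

Above two dimensions a quench can also be tuned to a dynamical critical point. The standard example is the $O(N)$ model at $N=\infty$~\cite{Chandran,Sciolla,Smacchia}, whose critical quench ages with an initial slip exponent $\theta=1/4$ in $d=3$~\cite{Chiocchetta,Maraga}. This value was obtained in Ref.~\onlinecite{Maraga} by assuming an effective mass of the form $a/t^2$ and fixing $a$ self-consistently for a deep quench. Lemonik and Mitra~\cite{LM} proposed that the largest entanglement eigenvalues of a cube of side $L$ obey
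\begin{equation}
\lambda(L,t)=L^{2\alpha}W(t/L),\qquad \alpha=\tfrac12-\theta, \label{eq:LM}
\end{equation}
with $W$ left undetermined. Their argument assumes that the eigenvectors are smooth and that the correlators may be replaced by scaling forms. Their numerical test uses the long-wavelength solution extended over the Brillouin zone, which is not a solution of the interacting dynamics.

Two recent works go further. Del Pozo \emph{et al.}~\cite{DelPozo} integrated the self-consistent equations numerically, with a smooth cutoff, and studied a slab. They fitted a gapless entanglement band with exponent $\alpha$, both at and below the critical point, and found logarithmic corrections to the entropy. They remark that at general quench depth even the power law of the correlator has no analytic derivation. Giachetti, Solfanelli and Defenu~\cite{Giachetti} recognized the $N=\infty$ equations as a classical integrable system~\cite{Chood,Woj}. They obtained its generalized Gibbs ensemble, and traced persistent oscillations to an isolated mode above the band.

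Here we use integrability to control the time dependence of the lattice model, in the regime where no such mode is present. There are two main results. First, we prove Eq.~\eqref{eq:LM} and determine its right-hand side:
\begin{equation}
\lambda_n(L,\tau L)=\cA L^{2\alpha}\,[W_n(\tau)+o(1)]\qquad (L\to\infty).
\end{equation}
The amplitude $\cA$ is an explicit function of the couplings. The $W_n$ are the eigenvalues of an explicit operator that contains only $\alpha$ and $\tau$. The result covers critical, coarsening and free quenches, and the value of $\theta$ comes out of the derivation. Second, we prove the quasi-particle formula for the interacting model, with exact weights in place of the fitting parameters of Ref.~\onlinecite{LM}.

Section~\ref{sec:quench} solves the quench and states the behavior of the mode functions. Section~\ref{sec:ent} turns the entanglement spectrum (ES) into a Hermitian eigenvalue problem. Section~\ref{sec:beh} states and derives the results, and Sec.~\ref{sec:conc} discusses their limits. The estimates on the mode functions are proved in the Appendix.

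\section{Critical Quenches}\label{sec:quench}

\subsection{System}

We take $N$ flavors of bosons on the infinite cubic lattice, with
\begin{equation}
H=\frac12\sum_{ia}\left[(\pi_i^a)^2+m_0^2(\phi_i^a)^2\right]
+\frac12\sum_{\langle ij\rangle a}(\phi_i^a-\phi_j^a)^2
+\frac{u}{4!N}\sum_i\Big[\sum_a(\phi_i^a)^2\Big]^2 .
\end{equation}
Write $E_k=\varepsilon_k^2=6-2\sum_j\cos k_j\in[0,12]$, $\int_k=\int_{BZ}d^3k/(2\pi)^3$ and $g=u/12>0$. Initially each mode is in the ground state of an oscillator of frequency $\omega=\omega(E_k)$. The function $\omega(E)$ is positive and analytic on $[0,12]$, and $\omega_0=\omega(0)$. This includes the product state $\omega\equiv\omega_0$ of Ref.~\onlinecite{LM} and the massive vacuum $\omega=\sqrt{E+\omega_0^2}$.

Our starting point is the standard set of $N=\infty$ equations~\cite{Chandran,Maraga},
\begin{equation}
\ddot f_k+[E_k+r(t)]f_k=0,\qquad r(t)=m_0^2+2g\int_k|f_k|^2, \label{eq:eom}
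\end{equation}
with $f_k(0)=1/\sqrt{2\omega}$ and $\dot f_k(0)=-i\sqrt{\omega/2}$. The state is Gaussian. Its $\phi\phi$, $\phi\pi$ and $\pi\pi$ correlators are $|f_k|^2$, $\re f_k^*\dot f_k$ and $|\dot f_k|^2$. All entanglement quantities below refer to one flavor. The free quench is $u=m_0=0$.

The energy $\frac12\int_k[|\dot f_k|^2+(E_k+m_0^2)|f_k|^2]+\frac g2(\int_k|f_k|^2)^2$ is conserved. It bounds $\int_k|f_k|^2$ and $\int_k|\dot f_k|^2$. Hence the solution exists for all times, and $r$ and $\dot r$ are bounded.

\subsection{Exact Solution}

We regard the mode equation as a Schr\"odinger equation on the half line $t\ge0$,
\begin{equation}
-\ddot y-r(t)y=zy . \label{eq:schr}
\end{equation}
Let $c(z,t)$ and $s(z,t)$ be the solutions with $c=\dot s=1$ and $\dot c=s=0$ at $t=0$. Since $r$ is bounded, for $\im z>0$ there is a unique square-integrable solution of the form $\psi=c+M(z)s$. The Weyl function $M$ is a Herglotz function, that is, an analytic map of the upper half plane to itself. It determines $r(t)$ uniquely.

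To compute $M$ we use the Lax matrix of the integrable system~\cite{Chood,Woj}, whose entries are
\begin{equation}
X=1+g\int_k\frac{|f_k|^2}{E_k-z},\qquad
Y=g\int_k\frac{\re f_k^*\dot f_k}{E_k-z},\qquad
Z=z+m_0^2+g\int_k|f_k|^2+g\int_k\frac{|\dot f_k|^2}{E_k-z}.
\end{equation}
Differentiating with Eq.~\eqref{eq:eom} gives
\begin{equation}
\dot X=2Y,\qquad \dot Y=Z-(z+r)X,\qquad \dot Z=-2(z+r)Y. \label{eq:lax}
\end{equation}
The determinant $XZ-Y^2$ generates the conserved charges of Ref.~\onlinecite{Giachetti}. The analogous determinant is a standard tool for BCS quenches~\cite{Yuz}.

We use a different consequence of Eq.~\eqref{eq:lax}: the form $X\dot y^2-2Yy\dot y+Zy^2$ is constant for every solution $y$ of Eq.~\eqref{eq:schr}. Take $y=\psi$. The coefficients $X,Y,Z$ are bounded in time. Both $\psi$ and $\dot\psi$ tend to zero, because $\psi$ and $\ddot\psi$ are square integrable. The constant therefore vanishes. At $t=0$, where $Y=0$, this reads $X_0M^2+Z_0=0$, so that
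\begin{equation}
M(z)=i\sqrt{\frac{Z_0(z)}{X_0(z)}},\qquad
X_0=1+\frac g2\int_k\frac{1}{\omega\,(E_k-z)},\qquad
Z_0=z+m_0^2+\frac g2\int_k\Big(\frac1\omega+\frac{\omega}{E_k-z}\Big). \label{eq:M}
\end{equation}
Both $X_0$ and $Z_0$ are Herglotz, so their ratio avoids $(-\infty,0]$, and $\im M>0$ selects the principal root. Thus the spectral data of the self-consistent mass are given directly by the initial state.

Define
\begin{equation}
X_*=X_0(0),\qquad \delta=Z_0(0)=m_0^2-m_c^2,\qquad
m_c^2=-\frac{u}{24}\int_k\Big(\frac1\omega+\frac{\omega}{E_k}\Big).
\end{equation}
This $m_c^2$ agrees with the critical point of Ref.~\onlinecite{Smacchia}. Throughout the paper we assume
\begin{equation}
X_0(12)>0,\qquad Z_0(12)>0, \label{eq:cond}
\end{equation}
which excludes the isolated mode above the band. For the product state the condition is $u<24\omega_0/\mathcal G$ and $u\omega_0<12(12+\delta)/\mathcal G$, where $\mathcal G=\int_kE_k^{-1}\approx0.2527$ is Watson's integral. At criticality this is roughly $u<95\,\omega_0$ and $u\omega_0<570$.

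We need the boundary values $M(E)=M(E+i0)$. The density of states of $E_k$ is positive on $(0,12)$ and H\"older continuous with exponent $1/2$. By the Plemelj--Privalov theorem, $X_0(E)$ and $Z_0(E)$ are H\"older continuous with the same exponent. Both have positive imaginary part inside the band. Both are real and increasing outside it, and so are positive for $E\ge12$. For $E\le0$ we have $X_0>0$.

Set $r_\infty=0$ if $\delta\le0$. If $\delta>0$, let $-r_\infty$ be the unique negative zero of $Z_0$. Then $M$ is real and analytic for $E<-r_\infty$. For $E>-r_\infty$ it is locally H\"older-$1/2$, with $\im M>0$.

A theorem of Denisov~\cite{Denisov,Remling} now applies. It states that if a bounded potential on the half line has essential spectrum $[0,\infty)$, and this set is also an essential support of its absolutely continuous spectrum, then the translates of the potential tend weakly to zero. We apply it to $r_\infty-r(t)$. Since $\dot r$ is bounded,
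\begin{equation}
r(t)\to r_\infty\qquad(t\to\infty). \label{eq:rlim}
\end{equation}

Near $E=0$ the density of states is $\sqrt E/4\pi^2$ times an analytic function equal to one at the origin. Hence $X_0$ and $Z_0$ are analytic in $\kappa=\sqrt{-z}$, with
\begin{equation}
X_0=X_*-\frac{g\kappa}{8\pi\omega_0}+O(\kappa^2),\qquad
Z_0=\delta-\frac{g\omega_0\kappa}{8\pi}+O(\kappa^2).
\end{equation}
For $\delta\le0$, and for the free quench, it follows that
\begin{equation}
M_+(z)\equiv M(z)+\gamma=-b\,(-z)^\alpha\,[1+O(\kappa)]. \label{eq:edge}
\end{equation}
The bracket is analytic in $\kappa$, and the constants are
\begin{equation}
\begin{array}{llll}
\text{critical }(\delta=0):\quad & \alpha=\frac14,\quad & \gamma=0, & b=\sqrt{g\omega_0/(8\pi X_*)},\\[3pt]
\text{coarsening }(\delta<0):\quad & \alpha=\frac12, & \gamma=\sqrt{|\delta|/X_*},\quad & b=g(\omega_0^2+\gamma^2)/(16\pi X_*\omega_0\gamma),\\[3pt]
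\text{free}: & \alpha=\frac12, & \gamma=0, & b=1 .
\end{array} \label{eq:const}
\end{equation}
We call these three quenches gapless, and set $\theta=\frac12-\alpha$. The critical exponent arises because $M$ is the square root of a function that has a square-root zero.

\subsection{Correlation Functions}

For a gapless quench let $\varphi=c-\gamma s$, so that $\psi=\varphi+M_+s$. For $z<0$ the solution $\psi$ has no zero. Otherwise its tail would be a trial function of negative energy for the nonnegative Dirichlet operator in Eq.~\eqref{eq:schr}. Its limit $\varphi_0(t)=\varphi(0,t)$ is thus a nonnegative solution with $\varphi_0(0)=1$, and hence is positive. Define
\begin{equation}
q=\frac{\dot\varphi_0}{\varphi_0},\qquad \mathring y=\dot y-qy,\qquad
U(z,t)=\begin{pmatrix}\varphi&s\\ \mathring\varphi&\mathring s\end{pmatrix},\qquad \det U=1 .
\end{equation}
For $\delta>0$ we use the same notation with $\gamma=q=0$. The following three properties are proved in the Appendix.

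(i) \emph{Scaling limit.} For a gapless quench, $\varphi_0(t)/t^{\theta}$ tends to a positive constant. For $k=p/L$, $t=\tau L$ and $L\to\infty$, locally uniformly in $p$,
\begin{subequations}\label{eq:scal}
\begin{align}
\sqrt{b\sin\pi\alpha}\;L^{-1/2-\alpha}\,s(E_k,t)&\to\Phi(p,\tau)=\sqrt{\pi\tau/2}\;|p|^{-\alpha}J_\alpha(|p|\tau),\\
\sqrt{b\sin\pi\alpha}\;L^{1/2-\alpha}\,\mathring s(E_k,t)&\to\Pi(p,\tau)=\sqrt{\pi\tau/2}\;|p|^{1-\alpha}J_{\alpha-1}(|p|\tau).
\end{align}
\end{subequations}
These are the Bessel forms of Ref.~\onlinecite{Maraga}, here with their normalization and for any quench depth.

(ii) \emph{Uniform bounds.} Let $\varrho=\varepsilon_k+1/t$. For a gapless quench, all $k$ and all large $t$,
\begin{equation}
|s|\le C\varrho^{-1/2-\alpha},\quad |\mathring s|\le C\varrho^{1/2-\alpha},\quad
|\varphi|\le C\varrho^{-1/2+\alpha},\quad |\mathring\varphi|\le C\varrho^{1/2+\alpha}. \label{eq:bounds}
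\end{equation}
For $\delta>0$ all four functions are uniformly bounded. Here and below $C$ denotes constants independent of $k$, $t$ and $L$, which may depend on $\tau$.

(iii) \emph{Fixed momentum.} For any quench and $0<E\le12$, with $\nu=\sqrt{E+r_\infty}$,
\begin{equation}
|\psi(E,t)|^2\to\frac{\im M(E)}{\nu},\qquad \dot\psi-i\nu\psi\to0,\qquad q\to0\qquad(t\to\infty). \label{eq:fixed}
\end{equation}

\section{Calculation of Entanglement Statistics}\label{sec:ent}

\subsection{Hermitian Form of the Entanglement Spectrum}

Let $P$ project on the cube $\{1,\dots,L\}^3$, and let $\mathbf C$ be the symmetrized correlation matrix restricted to it. The entanglement eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge\frac12$ are the positive eigenvalues of $\Omega\mathbf C$, where $\Omega=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$~\cite{Peschel,LM}. The entropy is
\begin{equation}
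S=\sum_nh(\lambda_n),\qquad
h(\lambda)=(\lambda+\tfrac12)\ln(\lambda+\tfrac12)-(\lambda-\tfrac12)\ln(\lambda-\tfrac12).
\end{equation}

The on-site canonical transformation $\pi\to\pi-q\phi$ does not change the $\lambda_n$. The pair $(\phi,\pi-q\phi)$ at time $t$ is $U$ applied to the pair $(\phi,\pi+\gamma\phi)$ at time zero. The latter has covariance $DD^T$, with
\begin{equation}
D=\begin{pmatrix}1/(2d_k)&\gamma/(2\omega d_k)\\0&d_k\end{pmatrix},\qquad d_k^2=\frac{\omega^2+\gamma^2}{2\omega}.
\end{equation}
So we may take $\mathbf C=PFF^TP$, where $F=UD$ acts by multiplication in momentum space. Products $AB$ and $BA$ have the same nonzero eigenvalues. Therefore $\pm\lambda_n$ are the nonzero eigenvalues of the Hermitian operator
\begin{equation}
K=F^T\Omega PF=D^T\mathcal TD,\qquad
\mathcal T_{ab}=i\,(y_aP\mathring y_b-\mathring y_aPy_b),\qquad (y_1,y_2)=(\varphi,s). \label{eq:K}
\end{equation}
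Eigenvalues of Hermitian operators are stable under perturbations of small norm. We will therefore need no assumption about the eigenvectors.

\subsection{Effect of the Sharp Boundary}

The boundary of the cube couples long and short wavelengths. The coupling is limited by
\begin{equation}
\|\varrho^{\sigma}P\varrho^{-\sigma}\|\le C\qquad\text{for fixed }0\le\sigma<\tfrac12 . \label{eq:mult}
\end{equation}
To prove this, write $P=P_1P_2P_3$, where $P_j$ projects on an interval in direction $j$. Each $P_j$ is the difference of two half-line projections. In the variable $k_j$ these are Riesz projections, conjugated by a phase. The Riesz projection is bounded on $L^2(|k_j|^{2\sigma}dk_j)$ for $|\sigma|<\frac12$, on the circle and on the line~\cite{HMW}. The other two factors of $P$ commute with this weight. Finally $\varrho^{2\sigma}$ is comparable to $t^{-2\sigma}+\sum_j|k_j|^{2\sigma}$, so adding the four weighted bounds gives Eq.~\eqref{eq:mult}.

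\section{Behavior of the Entanglement Spectrum}\label{sec:beh}

\subsection{Summary of results}

Fix $\tau=t/L>0$ and let $\cC=[0,1]^3$. The fraction of the cube vacated by a translation through $2a$ is
\begin{equation}
\cV(a)=1-\prod_{j=1}^3\max(0,1-2|a_j|).
\end{equation}
For every quench obeying Eq.~\eqref{eq:cond}, the entropy satisfies
\begin{equation}
\lim_{L\to\infty}\frac{S(L,\tau L)}{L^3}=\int_kh(\bar\lambda_k)\,\cV(\tau v_k),\qquad
\bar\lambda_k=\frac{\omega^2+|M(E_k)|^2}{4\omega\im M(E_k)},\qquad v_k=\nabla_k\sqrt{E_k+r_\infty}. \label{eq:S}
\end{equation}

For the gapless quenches the largest eigenvalues satisfy
\begin{equation}
\lim_{L\to\infty}\;\max_{n\le L^3}\big|L^{-2\alpha}\lambda_n(L,\tau L)-\cA\,W_n(\tau)\big|=0 . \label{eq:main}
\end{equation}
The amplitude is
\begin{equation}
\cA=\frac{\omega_0^2+\gamma^2}{2\omega_0b\sin\pi\alpha}=
\begin{cases}
\sqrt{48\pi X_*\omega_0/u} & \text{critical},\\
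(96\pi/u)\sqrt{X_*|\delta|} & \text{coarsening},\\
\omega_0/2 & \text{free}.
\end{cases} \label{eq:A}
\end{equation}
The scaling functions $W_1\ge W_2\ge\dots$ are the positive eigenvalues of the compact operator $\cK=i(\Phi1_\cC\Pi-\Pi1_\cC\Phi)$ on $L^2(\mathbb R^3)$. With $\hat1_\cC(p)=\int_\cC d^3y\,e^{-ip\cdot y}$, its kernel is
\begin{equation}
\cK(p,p')=i\,\frac{\hat1_\cC(p-p')}{(2\pi)^3}\,\big[\Phi(p,\tau)\Pi(p',\tau)-\Pi(p,\tau)\Phi(p',\tau)\big]. \label{eq:kernel}
\end{equation}
There are infinitely many $W_n$, and
\begin{equation}
W_n(\tau)\sim\frac12\left[\frac{\bar\cV(\tau)}{6\pi^2n}\right]^{(1-2\theta)/3}\qquad(n\to\infty), \label{eq:weyl}
\end{equation}
where $\bar\cV(\tau)$ is the average of $\cV(\tau\hat k)$ over unit vectors $\hat k$. It equals $3\tau-8\tau^2/\pi+2\tau^3/\pi$ for $\tau\le\frac12$, and one for $\tau\ge\sqrt3/2$.

For $\delta>0$, property (ii) and Eq.~\eqref{eq:K} give $\lambda_1\le C$. Thus $\lambda_1$ grows as $L^0$, $L^{1/2}$ and $L$ above, at and below the transition.

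\subsection{Quasi-Particle Picture}\label{sec:qp}

We derive Eq.~\eqref{eq:S} from the moments of $K$, as Ref.~\onlinecite{FC08} did for the XY chain. The first step is to compare nearby energies. By Eq.~\eqref{eq:schr}, $\mathcal R=U(E,t)^{-1}U(E',t)$ obeys
\begin{equation}
\dot{\mathcal R}=(E'-E)\,\mathcal B\,\mathcal R,\qquad \mathcal R(0)=1,\qquad
\mathcal B=\begin{pmatrix}\varphi s&s^2\\-\varphi^2&-\varphi s\end{pmatrix},
\end{equation}
with $\mathcal B$ evaluated at $E$. Equation~\eqref{eq:fixed} gives $\partial_t\psi^2=2i\nu\psi^2+o(1)$ with $\psi$ bounded. So the time average of $\psi^2$ is zero, while that of $|\psi|^2$ is $\im M/\nu$. The functions $\varphi$, $c$ and $s$ are fixed combinations of $\psi$ and $\psi^*$, for example $s=\im\psi/\im M$. Denoting time averages by $\langle\cdot\rangle_t$, we find
\begin{equation}
\nu\,\langle|f_k|^2\rangle_t=\bar\lambda_k,\qquad
\langle\mathcal B\rangle_t=\frac{\cJ}{2\nu},\qquad
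\cJ\binom{1}{M_+}=i\binom{1}{M_+},
\end{equation}
where the last relation defines the real matrix $\cJ$. Since $\mathcal B$ is bounded and has a mean, the averaging theorem for linear equations gives
\begin{equation}
U(E,t)^{-1}U(E+\zeta/t,t)\to e^{\zeta\cJ/2\nu}, \label{eq:local}
\end{equation}
locally uniformly in $\zeta$.

Using $U^T\Omega=\Omega U^{-1}$, we obtain for $k\ne0$
\begin{equation}
F(k+p/L)^T\,\Omega\,F(k+p'/L)\to\sum_\pm e^{\pm i\tau v_k\cdot(p'-p)}B_\pm,\qquad
B_\pm=\tfrac12D^T\Omega(1\mp i\cJ)D . \label{eq:symb}
\end{equation}
Each $B_\pm$ is Hermitian and of rank one, with trace $\mp\nu\langle|f_k|^2\rangle_t=\mp\bar\lambda_k$. Their sum is $\Omega/2$.

Let $K_\eta$ be $K$ restricted to $|k|>\eta$. In $\Tr K_\eta^n$ write one momentum as $k$ and the others as $k+p_l/L$. Each factor of $P$ contributes $L^{-3}\sum_ye^{-ip\cdot y/L}$, summed over the sites of the cube, where $p$ is the momentum transfer. This tends to $\hat1_\cC(p)$, and for $|p_j|\le\pi L$ it is bounded by $C\prod_j(1+|p_j|)^{-1}$. For $n\ge2$ the bound lies in $L^{n/(n-1)}$. By Young's inequality on the torus, large transfers are then negligible, uniformly in $L$. The matrix $F$ is bounded for $|k|>\eta$, so for bounded transfers we may take the limit under the integral:
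\begin{equation}
L^{-3}\Tr K_\eta^n\to\int_{|k|>\eta}\frac{d^3k}{(2\pi)^3}\int d^3y\;
\operatorname{tr}\big[1_\cC(y-\tau v_k)B_++1_\cC(y+\tau v_k)B_-\big]^n. \label{eq:mom}
\end{equation}
Both sides vanish for $n=1$. Where both indicators equal one, the matrix has eigenvalues $\pm\frac12$. Each indicator is present alone on a volume $\cV(\tau v_k)$, where the nonzero eigenvalue is $\mp\bar\lambda_k$.

Extend $h$ by zero on $[0,\frac12]$, so that $S=\frac12\Tr h(|K|)$. The operator $K_\eta$ has rank at most $2L^3$ and norm bounded in $L$. Uniform polynomial approximation therefore extends Eq.~\eqref{eq:mom} to $h(|K_\eta|)$.

It remains to remove $\eta$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:bounds}, the trace norm obeys
\begin{equation}
L^{-3}\|K-K_\eta\|_1\le2\Big(\int_k1_{|k|<\eta}\operatorname{tr}FF^T\Big)^{1/2}\Big(\int_k\operatorname{tr}FF^T\Big)^{1/2}\le C\eta^{1/2}.
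\end{equation}
By Lidskii's inequality the trace norm bounds the total displacement of the eigenvalues. As $h$ is uniformly continuous, $|h(\lambda)-h(\lambda')|\le\epsilon+C_\epsilon|\lambda-\lambda'|$ for any $\epsilon>0$. The error in $S/L^3$ is thus $O(\epsilon+C_\epsilon\eta^{1/2})$. Letting $\eta\to0$ and then $\epsilon\to0$ proves Eq.~\eqref{eq:S}.

The formula accounts for the nearly identical shapes of the free and interacting curves in Ref.~\onlinecite{LM}. For the product state, let $\omega_0\to\infty$ at fixed $u\omega_0$ and $\delta$. Then $M$ has a finite limit and $h(\bar\lambda_k)=\ln\omega_0+O(1)$ at each $k$ inside the band. The interaction enters only at relative order $1/\ln\omega_0$. At any depth, however, the weight contains the exponent, since Eq.~\eqref{eq:edge} gives
\begin{equation}
\bar\lambda_k\sim\tfrac12\cA\,|k|^{-2\alpha}\qquad(k\to0). \label{eq:IR}
\end{equation}

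\subsection{Scaling eigenvalues}

We now prove Eq.~\eqref{eq:main}. Take $\sigma=(1-\alpha)/2$. Every term of $\mathcal T$, or its adjoint, factorizes as
\begin{equation}
\mathring y_aPy_b=(\mathring y_a\varrho^{-\sigma})\,(\varrho^\sigma P\varrho^{-\sigma})\,(\varrho^\sigma y_b). \label{eq:fact}
\end{equation}
The middle factor is bounded by Eq.~\eqref{eq:mult}. For the outer factors Eq.~\eqref{eq:bounds} gives
\begin{equation}
|\mathring s|\varrho^{-\sigma}\le C\varrho^{-\alpha/2},\qquad
\varrho^\sigma|s|\le C\varrho^{-3\alpha/2},\qquad
|\mathring\varphi|\varrho^{-\sigma}\le C,\qquad \varrho^\sigma|\varphi|\le C. \label{eq:outer}
\end{equation}
With $k=p/L$ we have $\varrho^{-1}\le CL/(1+|p|)$. Every block of $\mathcal T$ that contains $\varphi$ therefore has norm $O(L^{3\alpha/2})$. Up to an error of this size, $K$ reduces to the single block $d_k\mathcal T_{22}d_k$.

Regard $L^{-2\alpha}d_k\mathcal T_{22}d_k$ as an operator on $L^2(\mathbb R^3,d^3p)$, extended by zero outside the rescaled zone. By Eqs.~\eqref{eq:fact} and \eqref{eq:outer}, restricting it to $|p|,|p'|\le\Lambda$ changes it by at most $C\Lambda^{-\alpha/2}$ in norm, uniformly in $L$. By Eq.~\eqref{eq:scal}, the restricted kernel converges uniformly to $\cA\,\cK(p,p')$, with $\cA=d_0^2/(b\sin\pi\alpha)$. The restricted operators thus converge in Hilbert--Schmidt norm.

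It follows that the restrictions of the kernel \eqref{eq:kernel} converge in norm, as $\Lambda\to\infty$, to a compact operator $\cK$, and that $L^{-2\alpha}K\to0\oplus\cA\cK$ in norm. By the min-max principle each ordered eigenvalue moves by no more than the norm of the difference. This proves Eq.~\eqref{eq:main}. Inserting Eq.~\eqref{eq:const} gives Eq.~\eqref{eq:A}.

To prove Eq.~\eqref{eq:weyl} we undo the scaling. For any $L>0$, $L^{2\alpha}\cK$ is unitarily equivalent to $i(\Phi P\Pi-\Pi P\Phi)$. Here $P$ is the indicator of a continuum cube of side $L$, and $\Phi,\Pi$ are evaluated at $(k,\tau L)$. They obey the same bounds as $s,\mathring s$, with $\varrho=|k|+1/L$. We split the operator into three parts.

The first part has a momentum below $\eta$. Since $\varrho(k)\le\varrho(k')(1+L|k-k'|)$ and $\int d^3p\,(1+|p|)^{2\theta}|\hat1_\cC(p)|^2<\infty$,
\begin{equation}
\|\Pi P\Phi1_{|k|<\eta}\|_2^2\le CL^3\int_{|k|<\eta}d^3k\,\varrho^{-4\alpha}\le CL^3\eta^{3-4\alpha}.
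\end{equation}
For $L>1/\eta$ the same bound holds for $1_{|k|<\eta}\Pi P\Phi1_{|k|>\eta}$, as one sees by bounding $\Phi$ by its supremum. This part therefore has at most $CL^3\eta^{3-4\alpha}/\epsilon^2$ singular values above $\epsilon$.

The second part has both momenta above $\eta$ and one above $\Lambda$. By Eq.~\eqref{eq:fact} its norm vanishes as $\Lambda\to\infty$, uniformly in $L$.

The third part has both momenta between $\eta$ and $\Lambda$. The large-argument form of the Bessel functions gives
\begin{equation}
\Phi(k)\Pi(k')-\Pi(k)\Phi(k')=|k|^{-2\alpha}\sin[\tau L(|k|-|k'|)]+o(1)
\end{equation}
for $k-k'=O(1/L)$. This has the form of Eq.~\eqref{eq:symb}, with $v_k=\hat k$ and scalars $B_\pm=\mp\frac12|k|^{-2\alpha}$. Its moments are thus given by Eq.~\eqref{eq:mom}, and they fix the limiting density of its nonzero eigenvalues.

We combine the three parts by the min-max principle, and take $L\to\infty$, $\Lambda\to\infty$, $\eta\to0$ and $\epsilon\to0$ in this order. The result is
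\begin{equation}
L^{-3}\,\#\{n:L^{2\alpha}W_n>\tfrac12\}\to\int_{|k|<1}\frac{d^3k}{(2\pi)^3}\,\cV(\tau\hat k)=\frac{\bar\cV(\tau)}{6\pi^2},
\end{equation}
which is Eq.~\eqref{eq:weyl}. The polynomial form of $\bar\cV$ follows because $|\hat k_1|$, $|\hat k_1\hat k_2|$ and $|\hat k_1\hat k_2\hat k_3|$ average to $1/2$, $2/(3\pi)$ and $1/(4\pi)$.

For the coarsening and free quenches, $\Phi=\sin(|p|\tau)/|p|$ and $\Pi=\cos|p|\tau$. At distances $|y|<2\tau$ the Fourier transforms of $\Phi^2$, $\Phi\Pi$ and $\Pi^2$ are $1/(8\pi|y|)$, $0$ and $\delta^3(y)/2$. Reversing the step that led to Eq.~\eqref{eq:K}, we see that the $W_n$ are exactly constant for $\tau>\sqrt3/2$. Their squares are then the eigenvalues of the kernel $1/(16\pi|y-y'|)$ on $\cC$.

\subsection{Long-time behavior of a slab}

Finally, consider a gapless quench and an infinite slab of fixed thickness $L$, the geometry of Ref.~\onlinecite{DelPozo}. Each transverse momentum $Q$ has its own $2L\times2L$ correlation matrix, obtained by Fourier transforming $FF^T$ in $k_1$. We show that
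\begin{equation}
\lambda_1^2\sim\frac{\cA\,\Sigma_L\,\Gamma(\alpha)}{4\Gamma(\alpha+\frac12)}\times
\begin{cases}
t^{2\alpha}/\Gamma(2\alpha+\frac12), & Q=0,\ t\to\infty,\\
|Q|^{-2\alpha}/\sqrt\pi, & t\to\infty,\text{ then }Q\to0,
\end{cases} \label{eq:slab}
\end{equation}
where
\begin{equation}
\Sigma_L=\int_{-\pi}^{\pi}\frac{dk_1}{2\pi}\,\varepsilon_k\bar\lambda_k\,\frac{\sin^2(k_1L/2)}{\sin^2(k_1/2)},\qquad k=(k_1,0,0).
\end{equation}

By Eq.~\eqref{eq:local}, shifting $\varepsilon$ by $\pi/2t$ reverses the sign of $\psi^2$ up to $o(1)$. Hence $\psi^2\to0$ weakly as a function of $\varepsilon>0$. With Eq.~\eqref{eq:fixed}, this shows that $FF^T$ tends weakly to $\bar\lambda_k\operatorname{diag}(1/\varepsilon_k,\varepsilon_k)$ away from $k=0$.

Let $\Xi=\int\frac{dk_1}{2\pi}|f_k|^2$. In both limits Eq.~\eqref{eq:bounds} shows that every entry of the $\phi\phi$ block is $\Xi+O(1)$. The $\pi\pi$ block has a bounded integrand, so it converges, and the sum of its entries tends to $\Sigma_L$. The mixed block is $O(\ln t)$ in the first limit and zero in the second. Dominated convergence, with Eqs.~\eqref{eq:scal} and \eqref{eq:IR}, gives respectively
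\begin{equation}
\Xi\sim\frac{\cA t^{2\alpha}}{2}\int_0^\infty dp\,p^{-2\alpha}J_\alpha(p)^2,\qquad
\Xi\sim\frac{\cA|Q|^{-2\alpha}}{4\pi}\int_{-\infty}^\infty\frac{dp}{(1+p^2)^{\alpha+1/2}}. \label{eq:Xi}
\end{equation}
Now rescale $\phi\to\Xi^{-1/4}\phi$ and $\pi\to\Xi^{1/4}\pi$. Then $\mathbf C/\sqrt\Xi$ tends to a block-diagonal matrix whose $\phi\phi$ block has all entries equal to one. Therefore $\lambda_1^2/\Xi\to\Sigma_L$. Evaluating the Weber--Schafheitlin and beta integrals in Eq.~\eqref{eq:Xi} gives Eq.~\eqref{eq:slab}.

Moreover $\prod_n\lambda_n^2=\det\mathbf C\le\det C_{\phi\phi}\det C_{\pi\pi}=O(\Xi)$, and every $\lambda_n\ge\frac12$. So the other eigenvalues stay bounded, and
\begin{equation}
S_{Q=0}=\alpha\ln t+O(1).
\end{equation}
The lowest entanglement energy is asymptotic to $1/\lambda_1\propto|Q|^\alpha$. This establishes on the lattice, with amplitudes, the exponents $1/4$ and $1/2$ fitted in Ref.~\onlinecite{DelPozo}.

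\section{Conclusion}\label{sec:conc}

The Weyl function of the self-consistent mass is given in closed form by the initial state. Its values on the band fix the extensive entanglement entropy. Its singularity at the bottom of the band fixes the exponent, amplitude and scaling functions of the largest entanglement eigenvalues. The limiting ratios $\lambda_n/\lambda_1$ are universal, and by Eq.~\eqref{eq:weyl} their decay with $n$ determines $\theta$.

The results have limits. They concern $N=\infty$, and we have given no rate of convergence in $L$. The $W_n$ are specified as eigenvalues of an explicit operator, not as elementary functions. We have also assumed Eq.~\eqref{eq:cond}, although Eq.~\eqref{eq:M} holds without it. If $X_0(12)$ and $Z_0(12)$ have opposite signs, then $M(12)$ is real and the expression for $\bar\lambda_k$ diverges at the corner of the Brillouin zone. This suggests that lattice-scale modes then enter the top of the ES, but we have not proved it.

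\appendix
\section{Long-time behavior of the mode functions}

We prove properties (i)--(iii), first for the gapless quenches. The inputs are Eq.~\eqref{eq:rlim}, Eq.~\eqref{eq:edge} and the H\"older continuity of $M$.

\subsection{Scaling in an auxiliary time}

Put $x=\int_0^t\varphi_0^{-2}dt'$ and $\mu=\int_0^t\varphi_0^2\,dt'$. If $y$ solves Eq.~\eqref{eq:schr}, then $\tilde y=y/\varphi_0$ obeys
\begin{equation}
\partial_x\tilde y=\varphi_0\mathring y,\qquad d(\partial_x\tilde y)=-z\,\tilde y\,d\mu . \label{eq:string}
\end{equation}
This is a Krein string with mass function $\mu(x)$. Its fundamental solutions are $\tilde\varphi$ and $\tilde s$. Its characteristic function, defined for $z<0$ as $\lim_{t\to\infty}s/\varphi$, equals $-1/M_+(z)$. This is unbounded as $z\to0$, while $s/\varphi=\int_0^xdx'/\tilde\varphi^2\le x$. Hence $x\to\infty$ with $t$.

We compare with a model string in which $\varphi_0=\beta T^\theta$ exactly, $T$ being the model's time. It has
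\begin{gather}
x=\frac{T^{2\alpha}}{2\alpha\beta^2},\qquad \mu_*=\frac{\beta^2T^{2-2\alpha}}{2-2\alpha}, \label{eq:model}\\
s_*=\frac{\Gamma(\alpha)}{2\beta}\Big(\frac{\sqrt z}{2}\Big)^{-\alpha}\sqrt T\,J_\alpha(\sqrt zT),\qquad
\varphi_*=\beta\,\Gamma(1-\alpha)\Big(\frac{\sqrt z}{2}\Big)^{\alpha}\sqrt T\,J_{-\alpha}(\sqrt zT).
\end{gather}
Choose $\beta$ so that $b=2^{2\theta}\beta^2\Gamma(1-\alpha)/\Gamma(\alpha)$. The characteristic function of the model is then $(-z)^{-\alpha}/b$. Also $(s_*,\mathring s_*)=(\Phi,\Pi)/\sqrt{b\sin\pi\alpha}$ at $|p|=\sqrt z$, $\tau=T$.

Kasahara's theorem~\cite{Kasahara,KW} applies to a pure power $\mu_*\propto x^{1/\alpha-1}$ with $0<\alpha<1$. It states that $\mu(x)/\mu_*(x)\to1$ as $x\to\infty$ if and only if the ratio of the two characteristic functions tends to one as $z\uparrow0$. The latter holds by Eq.~\eqref{eq:edge}.

Define $T(t)$ by the first relation in Eq.~\eqref{eq:model}. Differentiating it gives
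\begin{equation}
\varphi_0^2=\beta^2T^{2\theta}/\dot T. \label{eq:Tdot}
\end{equation}
Rescale $[0,x]$ to $[0,1]$ and divide the mass by $\mu_*(x)$. The rescaled mass function converges uniformly to that of the model. The Volterra series for Eq.~\eqref{eq:string} then converge term by term, with uniform factorial bounds. Restoring the factors of $\varphi_0$, we find, locally uniformly for complex $\zeta$,
\begin{equation}
U(\zeta/T^2,t)=\begin{pmatrix}(T/\dot T)^{1/2}&0\\0&(\dot T/T)^{1/2}\end{pmatrix}
\big[U_*(\zeta)+o(1)\big]\begin{pmatrix}T^{-\alpha}&0\\0&T^{\alpha}\end{pmatrix}. \label{eq:Uscal}
\end{equation}
Here $U_*$ is the matrix of the model at $T=1$. Property (i) will follow once we show that $\dot T\to1$.

\subsection{Phases of the Green's functions}

We bound two Green's functions through their phases. The use of the phase follows Ref.~\onlinecite{GS}, and the comparison of $M$ with its complex conjugate is adapted from Ref.~\onlinecite{BP}.

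Fix $E_0\in(0,12]$. Choose real $A$ and $B>0$ so that the Herglotz function
\begin{equation}
M_-(z)=A+Be^{i\pi\alpha}z^\alpha\qquad\text{obeys}\qquad M_-(E_0)=-M_+(E_0)^*.
\end{equation}
For $E_0=0$ take $A=0$ and $B=b$. Let $\chi=\varphi-M_-s$. Both $m_+=\mathring\psi/\psi$ and $m_-=-\mathring\chi/\chi$ are Herglotz in $z$, because $\partial_t\im(y^*\dot y)=-\im z\,|y|^2$. Define
\begin{equation}
G_1=\frac{2i\sqrt z\,\psi\chi}{M_++M_-}=\frac{2i\sqrt z}{m_++m_-},\qquad
G_2=\frac{2i\,\mathring\psi\mathring\chi}{\sqrt z\,(M_++M_-)}=\frac{2i}{\sqrt z\,(-m_+^{-1}-m_-^{-1})}.
\end{equation}
The right-hand forms show that $|\arg G_j|<\pi$ in the upper half plane. With $\xi_j(E)=\arg G_j(E+i0)$, the Schwarz formula gives
\begin{equation}
\ln|G_j(z)|=\ln|G_j(i)|+\frac1\pi\int dE\,\Big[\re\frac1{E-z}-\frac{E}{1+E^2}\Big]\xi_j(E). \label{eq:schwarz}
\end{equation}
At $z=E_0>0$ we have $\chi=\psi^*$, so
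\begin{equation}
G_1(E_0)=\frac{\sqrt{E_0}\,|\psi|^2}{\im M},\qquad G_2(E_0)=\frac{|\mathring\psi|^2}{\sqrt{E_0}\,\im M}. \label{eq:GE0}
\end{equation}
We need three facts about the phases. Their constants are independent of $t$ and $E_0$.

\emph{Large times.} The function $q$ solves $\dot q=-q^2-r$ for all $t$. Once $|r|\le\epsilon^2$, $q$ cannot fall below $-2\epsilon$ without blowing up, and above $2\epsilon$ it decreases at a rate of at least $3\epsilon^2$. So $r\to0$ implies $q\to0$.

Over a window of fixed length $\ell$ next to $t$, the transfer matrix tends to the free one. The free matrix maps the closed upper half plane into a disk that shrinks to $i\sqrt z$ as $\ell\to\infty$. Hence $m_\pm\to i\sqrt z$ and $G_j(z)\to1$ for $\im z>0$, uniformly in $E_0$. The Poisson integrals of the bounded functions $\xi_j$ thus tend to zero, and therefore
\begin{equation}
\int dE\,\xi_j(E)\,w(E)\to0\qquad\text{for every integrable }w. \label{eq:weak}
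\end{equation}

\emph{Positive energies.} For $E>0$ we have $\chi-\psi^*=-(M_-+M_+^*)s$ and $|\psi|\ge|s|\im M$. The same holds for $\mathring\chi$, $\mathring\psi$ and $\mathring s$. So $G_j$ is a positive number times $1+O(\Delta)$ whenever $\Delta=|M_-+M_+^*|/\im M\le1$. In all cases $|\xi_j|\le C\Delta$.

Write $-M_+(E)^*=e^{i\pi\alpha}E^\alpha a(E)$. The function $a$ is H\"older-$1/2$ on $[0,24]$ with $a(0)=b$, and $\im M\ge E^\alpha/C$ there. It follows that $|A|\le CE_0^{\alpha+1/2}$, and
\begin{equation}
M_-+M_+^*=A\,[1-(E/E_0)^\alpha]+e^{i\pi\alpha}E^\alpha\,[a(E_0)-a(E)].
\end{equation}
The first term is absent if $E_0=0$. Otherwise, for $E\ge E_0/2$, it contributes at most $C\sqrt{E_0}\min(1,|E-E_0|/E_0)$ to $\Delta$. Therefore
\begin{equation}
|\xi_j(E)|\le C|E-E_0|^{1/2}\qquad(E\ge E_0/2). \label{eq:pos}
\end{equation}
For $E>24$ this holds simply because $|\xi_j|\le\pi$.

\emph{Negative energies.} For $E=-\kappa^2$, substituting $\chi=\psi-(M_++M_-)s$ gives
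\begin{equation}
G_1=2\kappa\,\psi s\Big[1-\frac{\psi/s}{M_++M_-}\Big],\qquad
G_2=-\frac2\kappa\,\mathring\psi\mathring s\Big[1-\frac{\mathring\psi/\mathring s}{M_++M_-}\Big].
\end{equation}
By Eq.~\eqref{eq:string}, $\tilde s\ge x$ and $\partial_x\tilde s\ge1$. Thus $s,\mathring s>0$ and $s\mathring s\ge x$. Also $\psi>0$, and $\mathring\psi<0$ because $m_+$ increases to zero as $E\uparrow0$. Both prefactors are therefore positive. The Wronskian $\psi\mathring s+|\mathring\psi|s=1$ shows that $|\psi/s|$ and $|\mathring\psi/\mathring s|$ are at most $1/x\le CT^{-2\alpha}$.

Since $\cos2\pi\alpha\le0$, we have $\re(M_++M_-)\le M_++A$. Further, $M_+\le-|E|^\alpha/C$ for all $E<0$. This follows from Eq.~\eqref{eq:edge}, monotonicity, and $M\sim-\kappa$ at infinity. Hence there is a constant $C_1$ such that
\begin{equation}
|\xi_j(E)|\le C\,(T^2|E|)^{-\alpha}\qquad(E<-C_1E_0). \label{eq:neg}
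\end{equation}

\subsection{Proof of the three properties}

We first show that $\dot T\to1$. Take $E_0=0$ and $z=i\Lambda/T^2$ in Eq.~\eqref{eq:schwarz}. Negative energies contribute $O(\Lambda^{-\alpha})$, by Eq.~\eqref{eq:neg}. The interval $0<E<\eta$ contributes $O(\sqrt\eta)$, by Eq.~\eqref{eq:pos}. On $E>\eta$ the kernel converges in $L^1$ as $t\to\infty$, so this part vanishes by Eq.~\eqref{eq:weak}. Thus
\begin{equation}
\limsup_{t\to\infty}\big|\ln|G_1(i\Lambda/T^2)|\big|\le C\Lambda^{-\alpha}.
\end{equation}
On the other hand, Eqs.~\eqref{eq:edge} and \eqref{eq:Uscal} give
\begin{equation}
\dot T\,G_1(i\Lambda/T^2)\to2\kappa I_\alpha(\kappa)K_\alpha(\kappa)+C_2\,\kappa K_\alpha(\kappa)^2,\qquad\kappa=\sqrt{-i\Lambda},
\end{equation}
where $I_\alpha$ and $K_\alpha$ are modified Bessel functions and $C_2$ depends only on $\alpha$. The right side tends to one as $\Lambda\to\infty$. Hence $\dot T\to1$ and $T/t\to1$. Equations~\eqref{eq:Tdot} and \eqref{eq:Uscal} now give property (i). They also give Eq.~\eqref{eq:bounds} for $E_k\le T^{-2}$.

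Next take $z=E_0\in[T^{-2},12]$ in Eq.~\eqref{eq:schwarz}, which Eq.~\eqref{eq:pos} allows. The range $E\ge E_0/2$ contributes $O(1)$, by Eq.~\eqref{eq:pos} and the $E^{-2}$ decay of the kernel. The range $[-C_1E_0,E_0/2]$ contributes $O(1)$, since the kernel is $O(1/E_0)$ there. The rest contributes $O((T^2E_0)^{-\alpha})$, by Eq.~\eqref{eq:neg}. So $G_j(E_0)\le C$. By Eq.~\eqref{eq:GE0},
\begin{equation}
|\psi|\le C\varepsilon^{\alpha-1/2},\qquad|\mathring\psi|\le C\varepsilon^{\alpha+1/2},\qquad\varepsilon=\sqrt{E_0}.
\end{equation}
Now $s=\im\psi/\im M$ and $\varphi=\psi-M_+s$, and both $\im M$ and $|M_+|$ are comparable to $\varepsilon^{2\alpha}$. This completes property (ii).

Finally fix $E_0>0$. The interval $|E-E_0|<\eta$ contributes $O(\sqrt\eta)$ to Eq.~\eqref{eq:schwarz}, and the rest vanishes by Eq.~\eqref{eq:weak}. So $G_j(E_0)\to1$, which means $|\psi|^2\to\im M/\nu$ and $|\mathring\psi|^2\to\nu\im M$. Since $\im(\psi^*\mathring\psi)=\im M$ at all times,
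\begin{equation}
|\mathring\psi-i\nu\psi|^2=|\mathring\psi|^2+\nu^2|\psi|^2-2\nu\im M\to0 .
\end{equation}
Together with $q\to0$, this is property (iii).

For $\delta>0$, take $M_-$ to be the constant $-M(E_0)^*$ and replace $\sqrt z$ by $\sqrt{z+r_\infty}$. The band now lies in the interior of the set where $\im M>0$, so Eq.~\eqref{eq:pos} holds for all real $E$. Equation~\eqref{eq:weak} is unchanged. Equation~\eqref{eq:schwarz} then gives $G_j(E_0)\le C$ on the whole band and $G_j(E_0)\to1$, from which properties (ii) and (iii) follow as before.

\end{document}
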